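# Convective fraction of the heat flux in one-dimensional chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat flux across a fixed point of an oscillator chain is partly carried by the moving particles and partly transmitted by the forces between them. Simulations show that the first, convective, part grows with temperature and may become negative in a stretched chain, but its size has not been related quantitatively to the state of the system. Here we determine it for anharmonic chains with an arbitrarily weak random exchange of momenta. We prove that, in linear response, the convective fraction converges at long times to a thermodynamic function that does not depend on the noise. For the soft-point chain this function is linear in the temperature near the ground state, tends to one at high temperature, and changes sign at a strictly negative pressure. Finally, for the deterministic hard-point chain, we derive an exact steady-state identity that places the change of sign at zero pressure.

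## I. Introduction

The energy current in a fluid has two sources: particles carry their own energy, and they perform work on one another [1]. In one dimension, momentum conservation makes the total current anomalously large [2,3]. It is natural to ask how this anomalous current is divided between the two mechanisms.

Mejía-Monasterio, Politi and Rondoni [4] studied this question by splitting the Eulerian flux through a threshold into a convective and a conductive component. They simulated a soft-point chain (SPC) and a hard-point chain (HPC). In the SPC the convective fraction grows with the temperature $T$, and they suggested that it vanishes linearly as $T\to0$ and saturates in long chains. In both models it becomes negative under tension. The sign changes at zero pressure in the HPC but not in the SPC, and the quantitative relation with the pressure was left open.

Related studies of the flux definitions [5,6] do not determine this fraction. Mode-coupling theory describes the long-time tails of currents, including their kinetic and potential parts, by projecting them onto pairs of hydrodynamic modes [7–9]. That projection is an assumption, which is difficult to justify from the microscopic dynamics.

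In this paper we prove that the convective fraction tends to

$$
f_*=\frac1\alpha\left(\frac{\partial(e+T)}{\partial P}\right)_{s}=\frac{P+T\Gamma}{\alpha c^2}. \tag{1}
$$

Here $P$ is the pressure, while $\alpha$, $e$ and $s$ are the length, energy and entropy per particle. Moreover, $c^2=-(\partial P/\partial\alpha)_s$ and $\Gamma=(\partial P/\partial e)_\alpha$. Masses and Boltzmann's constant are set to one. The result concerns the Green–Kubo response of chains perturbed by momentum exchanges, a conservative noise of the kind introduced in Ref. [10]. The anharmonicity is arbitrary and the noise can be as weak as desired.

Several ideas in the proof come from earlier work. Resolvent bounds by test functions were used for exclusion processes in Ref. [11], and for a noisy lattice field with exponential interactions in Ref. [12]. Almost conserved quadratic charges were used in Ref. [13]. Replacing a current by a quadratic function of conserved fields is the second-order Boltzmann–Gibbs principle of Ref. [14], whose box-doubling argument we adopt. Hayashi and Olla [15] proved such a principle for weakly anharmonic chains, using the Hamiltonian motion to reach the positions, on which the noise does not act. We need a replacement at fixed anharmonicity, with an error smaller than the anomalous flux itself.

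Section II defines the fluxes and states the result. Section III contains the proof. Section IV discusses the role of pressure in the SPC and the HPC, and the last section lists what remains open.

## II. Flux definition

Consider $N$ particles with velocities $v_n$, separations $r_n=q_{n+1}-q_n$ and forces $F_n=-V'(r_n)$, so that

$$
\dot r_n=v_{n+1}-v_n,\qquad \dot v_n=F_{n-1}-F_n . \tag{2}
$$

As in Ref. [4], the local energy and the Lagrangian flux are

$$
h_n=\tfrac12v_n^2+\tfrac12\left[V(r_n)+V(r_{n-1})\right],\qquad j^L_n=\tfrac12(v_n+v_{n+1})F_n . \tag{3}
$$

A particle crossing the threshold $\theta$ contributes $\pm h_n$ to the convective flux $j^V_\theta$. The conductive flux $j^D_\theta$ is the value of $j_n^L$ on the bond containing $\theta$, counted with its orientation if $V$ allows $r_n<0$. A particle sweeps a length $v_n\,dt$ in a time $dt$, and a bond covers a length $r_n$. Hence [5]

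$$
\int j^V_\theta\,d\theta=\sum_n v_nh_n,\qquad \int j^D_\theta\,d\theta=\sum_n r_nj^L_n . \tag{4}
$$

The fluxes averaged over the threshold are therefore represented by the local observables $j^V=v_0h_0/\alpha$ and $j^D=r_0j_0^L/\alpha$.

We close the chain into a ring in the variables $(r_n,v_n)$, and let each pair of neighbours exchange velocities at rate $\gamma$. Length, momentum and energy are conserved. The generator is $\mathcal A+\gamma\mathcal S$, where $\mathcal A$ is the time derivative along Eq. (2), $\mathcal S=\sum_n\nabla_n$, and $\nabla_ng$ is the change of $g$ when $v_n$ and $v_{n+1}$ are exchanged.

Let $U(r)=V(r)+Pr$. Angular brackets denote the stationary product measure with weight $\exp\{-\sum_n[v_n^2/2+U(r_n)]/T\}$. We assume that $\alpha=\langle r\rangle>0$ and that the following condition holds.

**(H)** $V$ is $C^2$ on $\mathbb R$ or on $(0,\infty)$. At both ends of this interval $U\to+\infty$ and $|U'|$ stays bounded away from zero. The force $V'$ has finite moments of all orders.

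Then $r$ and $V$ also have all moments. The condition covers Fermi–Pasta–Ulam–Tsingou chains with a positive quartic term, the SPC, and Toda and Lennard-Jones chains at $P>0$.

The fluctuations of length, force and enthalpy are

$$
x_n=r_n-\alpha,\qquad \sigma_n=F_n-P,\qquad w_n=\tfrac12v_n^2+U(r_n)-(e+P\alpha). \tag{5}
$$

Put $\eta=\langle xw\rangle/\langle w^2\rangle$ and $\hat x=x-\eta w$. Differentiating the Gibbs weight gives $(\partial\alpha/\partial T)_P=\langle xw\rangle/T^2$, $(\partial\alpha/\partial P)_T=-\langle x^2\rangle/T$ and the specific heat $c_P=\langle w^2\rangle/T^2$. Consequently

$$
\left(\frac{\partial T}{\partial P}\right)_s=T\eta,\qquad c^2=\frac{T}{\langle\hat x^2\rangle},\qquad \Gamma=c^2\eta .
$$

Since $de=-P\,d\alpha$ along an adiabat, Eq. (1) reads

$$
\alpha f_*=T\eta+P/c^2 . \tag{6}
$$

Let $\tau_n$ be the shift by $n$ sites. For a centred observable $X$, write $[X]=N^{-1/2}\sum_n\tau_nX$. With $j=\frac12(v_0+v_1)\sigma_0$, define

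$$
\mathcal R(X)=\int_0^\infty e^{-\lambda t}\,\big\langle [X](t)\,[j](0)\big\rangle\,dt . \tag{7}
$$

In Green–Kubo theory, $-\mathcal R(X)\nabla T/T^2$ is the mean of $X$ induced by a weak temperature gradient at uniform pressure, averaged over an observation time $1/\lambda$. Momentum conservation gives $\mathcal R(v_0)=0$, so that $\mathcal R(j_0^L)=\mathcal R(j)$. The convective and conductive fractions are

$$
f^V=\mathcal R(j^V)/\mathcal R(j),\qquad f^D=\mathcal R(j^D)/\mathcal R(j).
$$

**Theorem.** *Assume (H) and fix $\gamma_0>0$. There are constants $C,\nu_0>0$, depending only on $V,T,P,\gamma_0$, such that*

$$
|f^V-f_*|+|f^D-(1-f_*)|\le C\,\gamma^{-1}\nu^{1/56},\qquad \nu=\lambda/\gamma, \tag{8}
$$

*whenever $0<\gamma\le\gamma_0$, $\nu\le\nu_0$ and $N\ge10/\nu$.*

Thus $f^V\to f_*$ when $N\to\infty$ and then $\lambda\to0$, for every $\gamma>0$. The noise may even vanish in this limit, provided $\lambda/\gamma^{57}\to0$. The exchanges also transport energy directly and add the constant $\gamma/2$ to the conductivity. By Eq. (17) below, including this term in the denominator does not affect the result.

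Equation (1) has a simple interpretation, which is not used in the proof. A portion of the chain drifting with small velocity $\bar v$ has $\langle vh\rangle\approx(e+T)\bar v$. In a sound wave, $e+T$ varies adiabatically with the pressure, while the total flux is the mean of $\bar v\,\delta P$. Hence $f_*$ is the convective fraction of a sound wave.

## III. Analysis of the linear response

We rescale energy and time so that $T=1$. The letter $C$ denotes constants independent of $\nu$, $\gamma$ and $N$. We take $\nu$ small and round all lengths up to integers.

The proof has two parts. We first show that $j^V-f_*j$ has a small response, by eliminating everything except the sound modes. We then show that the response of $j$ is larger than the error.

### A. Basic estimates

Integration by parts gives

$$
\langle(\psi'+\sigma\psi)\,\vartheta\rangle=-\langle\psi\,\vartheta'\rangle \tag{9}
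$$

for $C^1$ functions of $r$ that have all moments, together with their derivatives. In particular $\langle\sigma\rangle=0$, $\langle\sigma x\rangle=-1$ and $\langle\sigma w\rangle=0$. From Eq. (2),

$$
\mathcal Aw_n=v_n\sigma_{n-1}-v_{n+1}\sigma_n .
$$

Introduce the norm

$$
\|\Phi\|_+^2=\langle\Phi(\nu-\mathcal S)\Phi\rangle=\nu\langle\Phi^2\rangle+\tfrac12\sum_n\langle(\nabla_n\Phi)^2\rangle
$$

and its dual $\|\cdot\|_-$. For local observables, $\|X\|_\pm$ means $\|[X]\|_\pm$. By translation invariance,

$$
\|g\|_+^2=\nu\langle[g]^2\rangle+\tfrac12\Big\langle\Big(\nabla_0\sum_n\tau_ng\Big)^2\Big\rangle . \tag{10}
$$

The flow (2) is global, because $\sum_n[v_n^2/2+U(r_n)]$ is conserved and has compact sublevel sets. Thus $\mathcal A$ is skew-adjoint, and its domain contains every $C^1$ function $\Phi$ with $\Phi,\mathcal A\Phi\in L^2$. On the finite ring, $\mathcal S$ is bounded and symmetric.

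Set $u=(\lambda+\mathcal A-\gamma\mathcal S)^{-1}[j]$. Then $\mathcal R(X)=\langle[X]u\rangle$, and

$$
\mathcal R(j)=\gamma\|u\|_+^2,\qquad |\mathcal R(X)|\le\|X\|_-\|u\|_+ . \tag{11}
$$

Multiplying the equation for $u$ by a test function $[g]$ and averaging gives

$$
\big|\mathcal R(\mathcal Ag)+\langle[g][j]\rangle\big|\le\gamma\|g\|_+\|u\|_+ . \tag{12}
$$

If $g$ is even under reversal of all velocities, then $\langle[g][j]\rangle=0$.

We write $X\simeq Y$ when

$$
|\mathcal R(X-Y)|\le C\nu^{-3/28}\|u\|_+ .
$$

By Eqs. (11) and (12), this holds if $\|X-Y\|_-^2\le C\nu^{-3/14}$. It also holds if $[X-Y]=[\mathcal Ag]$ for an even $g$ with $\|g\|_+\le C$.

A *cluster sum* is an expression

$$
X=\sum_{\mathbf k}B(\mathbf k)\,\phi^0\,(\tau_{k_1}\phi^1)\cdots(\tau_{k_p}\phi^p),\qquad |X|^2:=\sum_{\mathbf k}B(\mathbf k)^2 ,
$$

with a bounded number of factors. Each $\phi^i$ is a fixed, centred, square-integrable function of at most two adjacent sites. Within each term, the factors must depend on disjoint sets of variables, $r_n$ and $v_n$ being counted separately.

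**Lemma 1.** *Let $X$ be a cluster sum, and let $a,a'$ be fixed polynomials with zero Gaussian mean.*

*(a) For any coefficients $\beta_n$, $\langle(\sum_n\beta_n\tau_nX)^2\rangle\le C|X|^2\sum_n\beta_n^2$. In particular, $\|X\|_-^2\le C|X|^2/\nu$.*

*(b) If $Y$ changes sign under the exchange of $v_0$ and $v_1$, then $\|Y\|_-^2\le\langle Y^2\rangle$.*

*(c) Suppose that $X$ contains no velocity of an interval $\Lambda$. Let $\zeta$ be supported in $\Lambda$, with zero sum, and put $Z(m)=\sum_{k\le m}\zeta(k)$. Then*
$$\Big\|X\sum_k\zeta(k)a(v_k)\Big\|_-^2\le C|X|^2\sum_mZ(m)^2 .$$

*(d) If this interval has $\nu^{-1/2}$ sites and $k\in\Lambda$, then $\|Xa(v_k)\|_-^2\le C\nu^{-1/2}|X|^2$.*

*(e) If $X$ is a fixed centred function of $(r_0,v_0)$, then $\|a(v_{-1})\,X\,a'(v_1)\|_-\le C\log(1/\nu)$.*

*Proof.* (a) Two terms of $\sum_n\beta_n\tau_nX$ are uncorrelated unless each factor of one shares a variable with some factor of the other. Each term is therefore correlated with a bounded number of terms, and the Cauchy–Schwarz inequality gives the first bound. The second follows from $\|\Phi\|_-^2\le\langle\Phi^2\rangle/\nu$.

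(b) Apply Cauchy–Schwarz to $\langle[Y]\Phi\rangle=-\frac12N^{-1/2}\sum_n\langle\tau_nY\,\nabla_n\Phi\rangle$.

(c) Summation by parts and translation give

$$
\Big[X\sum_k\zeta(k)a(v_k)\Big]=\Big[\big(a(v_0)-a(v_1)\big)\sum_mZ(m)\tau_{-m}X\Big].
$$

The last sum contains neither $v_0$ nor $v_1$, so (b) and (a) apply.

(d) Replace $a(v_k)$ by its average over $\Lambda$. By (c), the difference has squared norm at most $C|\Lambda||X|^2$. By (a), the remainder has squared norm at most $C|X|^2/(\nu|\Lambda|)$.

(e) Let $\bar a_L$ be the average of $a(v_k)$ over $[-L,-1]$, and $\bar a'_L$ that of $a'(v_k)$ over $[1,L]$. In $\bar a_LX\bar a'_L$, double first the left box and then the right one. By (c), each step has squared norm at most $C L^{-1}\cdot L$. After $O(\log(1/\nu))$ steps we have $L\ge\nu^{-1/2}$, and (a) bounds the squared norm of the remainder by $C/(\nu L^2)\le C$. ∎

By (c), $v_kX\simeq v_{-1}X$ for fixed $k$, whenever $X$ is a fixed cluster sum of the separations alone. In particular $j\simeq v_{-1}\sigma_0$.

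### B. Non-hydrodynamic variables

Let $\mathcal E$ be the space of functions $\phi=\varphi(r_0)+\beta(v_0^2-1)$, where $\varphi$ is continuous, centred and has all moments. It contains $x_0$, $\sigma_0$ and $w_0$.

Suppose that $\phi\in\mathcal E$ is orthogonal to $x_0$ and $w_0$. We solve Stein's equation [16],

$$
\psi'+\sigma\psi=\varphi,\qquad \psi(r)=-e^{U(r)}\int_r^\infty\varphi(y)e^{-U(y)}dy .
$$

For $r$ larger than some $r_*$, (H) gives $\int_r^\infty e^{U(r)-U(y)}dy\le C$. Hölder's inequality then yields, for every $p\ge1$,

$$
\int_{r_*}^\infty|\psi|^pe^{-U}dr\le C_p\int_{r_*}^\infty(y-r_*)|\varphi(y)|^pe^{-U(y)}dy<\infty .
$$

The left end is treated in the same way, since $\langle\varphi\rangle=0$. Hence $\psi$ and $\psi'=\varphi-\sigma\psi$ have all moments. Taking $\vartheta=x$ and $\vartheta=U$ in Eq. (9), the two orthogonality conditions become

$$
\langle\psi\rangle=0,\qquad\langle\psi'\rangle=\beta .
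$$

Given a length $M$, choose $b(l)$ supported in $[1,M]$ such that

$$
b(1)=1,\qquad \sum_lb(l)=0,\qquad |b(l+1)-b(l)|\le C/M\quad(l\ge1).
$$

For example, take $(1-t)(1-\varkappa t)$ with $t=(l-1)/M$ and a suitable $\varkappa\approx3$. Put $\xi=\sum_lb(l)v_l$ and $\psi_0=\psi(r_0)$. Direct differentiation gives

$$
\mathcal A(\psi_0\xi)=\phi+E_1+E_2+E_3, \tag{13}
$$

where

$$
\begin{aligned}
E_1&=\beta(v_1^2-v_0^2)+\psi_0'(v_1-v_0)(\xi-v_1),\\
E_2&=(\psi_0'-\beta)(v_1^2-1)-(\psi_0'v_0)\,v_1,\\
E_3&=\psi_0\sum_{l\ge1}\big(b(l+1)-b(l)\big)\sigma_l .
\end{aligned}
$$

These remainders have the following properties.

- $E_1$ changes sign under the exchange of $v_0$ and $v_1$, and $\langle E_1^2\rangle\le CM$.
- Each term of $E_2$ is a centred function of site $0$ times a centred function of $v_1$.
- $E_3$ is a cluster sum without velocities, and $|E_3|^2\le C/M$.

**Lemma 2.** *If $\phi\in\mathcal E$ is orthogonal to $x_0$ and $w_0$, then $v_{-1}\phi\simeq0$. Moreover, $v_{-1}x_0\sigma_1\simeq0$.*

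*Proof.* Set $K=\nu^{-3/14}$ and $M=\nu^{-2/7}$. Let $\chi$ be a tent-shaped probability distribution on $[-K,-1]$, so that $|\chi(k+1)-\chi(k)|\le C/K^2$ for all $k$. Define

$$
\bar v=\sum_k\chi(k)v_k,\qquad g=\bar v\,\psi_0\,\xi .
$$

The function $g$ is even. The $\psi_n$ are centred, mutually independent and independent of the velocities, and no exchange affects both $\bar v$ and $\xi$. Hence

$$
\|g\|_+^2\le C\left(\frac{\nu M}{K}+\frac1K+\frac M{K^3}\right)\le C .
$$

It follows that

$$
0\simeq\mathcal Ag=\bar v(\phi+E_1+E_2+E_3)+(\mathcal A\bar v)\psi_0\xi ,
$$

where $\mathcal A\bar v=\sum_k(\chi(k+1)-\chi(k))\sigma_k$ involves only $k\le-1$. Lemma 1 gives

$$
\begin{aligned}
\|\bar vE_1\|_-^2&\le CM/K &&\text{by (b)},\\
\|\bar vE_3\|_-^2&\le C\nu^{-1/2}/M &&\text{by (d), for each }v_k,\\
\|(\mathcal A\bar v)\psi_0\xi\|_-^2&\le CM^3/K^3 &&\text{by (c), with }\zeta=b,\\
\|(\bar v-v_{-1})(\phi+E_2)\|_-^2&\le CK &&\text{by (c)},\\
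\|v_{-1}E_2\|_-^2&\le C\log^2(1/\nu) &&\text{by (e)}.
\end{aligned}
$$

All five bounds are at most $C\nu^{-3/14}$, which proves the first claim.

For the second, take $g=\bar v\,x_0\,\tau_1\xi$ and replace Eq. (13) by

$$
\mathcal A(x_0\tau_1\xi)=x_0\sigma_1+(v_1-v_0)\tau_1\xi+x_0\sum_{l\ge1}\big(b(l+1)-b(l)\big)\sigma_{l+1}.
$$

The last two terms have the properties of $E_1$ and $E_3$, so the same estimates apply. ∎

### C. Heat mode

We next eliminate the product of a velocity and the enthalpy. The argument is a local form of the equality between the Eulerian and Lagrangian fluxes.

**Lemma 3.** $v_{-1}w_0\simeq0$.

*Proof.* Let $R=1/\nu$ and

$$
g=w_0Q,\qquad Q=\sum_{k=2}^{R+1}\Big(1-\frac{k-2}{R}\Big)x_{-k}.
$$

Then

$$
\mathcal AQ=v_{-1}-\frac1R\sum_{k=2}^{R+1}v_{-k},\qquad \tau_1Q-Q=x_{-1}-\frac1R\sum_{k=2}^{R+1}x_{-k}.
$$

We have $\nu\langle[g]^2\rangle\le C\nu R$ by Lemma 1(a), and $\nabla_0\sum_n\tau_ng=\frac12(v_1^2-v_0^2)(Q-\tau_1Q)$. Thus $\|g\|_+\le C$ by Eq. (10). Since $g$ is even, $\mathcal Ag\simeq0$.

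Using $[(\mathcal Aw_0)Q]=[v_1\sigma_0(\tau_1Q-Q)]$, we find

$$
[\mathcal Ag]=\Big[v_{-1}w_0+v_1x_{-1}\sigma_0-\frac1R\sum_{k=2}^{R+1}\big(v_{-k}w_0+x_{-k}\sigma_0v_1\big)\Big].
$$

The last term has squared norm at most $C/(\nu R)$ by Lemma 1(a). The second is a translate of $v_2x_0\sigma_1\simeq v_{-1}x_0\sigma_1$, which is negligible by Lemma 2. ∎

### D. Convective and conductive components

Decompose $\phi\in\mathcal E$ into its components along the orthogonal functions $w_0$ and $\hat x_0$, and a remainder. Lemmas 2 and 3 give

$$
v_{-1}\phi\simeq c^2\langle\phi\hat x\rangle\,v_{-1}\hat x_0 .
$$

For $\phi=\sigma_0$ this reads $j\simeq-c^2v_{-1}\hat x_0$. Therefore

$$
v_{-1}\phi\simeq\omega(\phi)\,j,\qquad\omega(\phi)=-\langle\phi\hat x\rangle . \tag{14}
$$

The definitions and Eq. (9) give

$$
\omega(\sigma)=1,\quad \omega(w)=0,\quad\omega(x)=-c^{-2},\quad\omega(v^2-1)=\eta,\quad\omega(x\sigma+1)=-\eta .
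$$

Since $V-\langle V\rangle=w-\frac12(v^2-1)-Px$, we also have $\omega(V-\langle V\rangle)=P/c^2-\eta/2$.

The convective flux contains $v^3$ as well. To treat it, take the even test function $g=x_0v_1^2$, for which $\|g\|_+\le C$ and

$$
\mathcal Ag=(v_1^3-3v_1)-v_0(v_1^2-1)+2v_1(x_0\sigma_0+1)-2v_1x_0\sigma_1+(v_1-v_0).
$$

By Lemma 2 and Eq. (14), $v_0^3-3v_0\simeq3\eta\,j$. Recalling that $\mathcal R(v_0)=0$, we obtain

$$
\alpha j^V=v_0h_0\simeq\Big(\frac32\eta+\frac P{c^2}-\frac\eta2\Big)j=\alpha f_*\,j . \tag{15}
$$

For the conductive flux, write $rF=(x\sigma+1)+\alpha\sigma+Px+\text{const}$. Then

$$
\alpha j^D\simeq\Big(-\eta+\alpha-\frac P{c^2}\Big)j=\alpha(1-f_*)\,j . \tag{16}
$$

### E. Size of the total flux

To divide these relations by $\mathcal R(j)$, we need a lower bound on it. This step is auxiliary, and it follows the strategy of Refs. [11–13]. The exponent is the one obtained in Ref. [12].

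**Lemma 4.** *We have*

$$
\|u\|_+\ge C^{-1}\nu^{-1/8},\qquad\text{that is,}\qquad\mathcal R(j)\ge C^{-2}\gamma\,\nu^{-1/4}. \tag{17}
$$

*Proof.* Let $\pi_n=-c^2\hat x_n$, the projection of $\sigma_n$ onto the conserved densities. It satisfies

$$
\mathcal A\pi_n=I_{n-1}-I_n,\qquad I_n=c^2v_{n+1}(1+\eta\sigma_n).
$$

The function $\phi=\sigma_0-\pi_0\in\mathcal E$ is orthogonal to $x_0$ and $w_0$. We construct $\psi$ and $\xi$ for it as in Sec. III B, now with $M=\nu^{-1/2}$.

Set $R=\nu^{-3/4}$. Let $G_0$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put

$$
G(k)=G_0\Big(\frac{k-1/2}{R}\Big),\qquad d(k)=G(k+1)-G(k).
$$

The sequence $d$ is odd and vanishes for $|k|\le R-1$. It satisfies $\sum d^2\le C/R$ and $\sum_k(d(k+1)-d(k))^2\le C/R^3$. Define

$$
\Pi=\sum_kd(k)\pi_k,\qquad W=\sum_kd(k)v_{k+1},
$$

and take the test function $g=g_0+g_1$, with

$$
g_0=\pi_0\sum_kG(k)v_k,\qquad g_1=\Pi\,\psi_0\,\xi .
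$$

Since $R\gg M$, the sums $\Pi$, $\mathcal A\Pi$ and $W$ involve no site of $[0,M+1]$.

We begin with the overlap with $j$. Independence gives

$$
\langle[g_0][j]\rangle=\tfrac12\big(G(0)+G(1)\big)\langle\pi\sigma\rangle=c^2 .
$$

By Lemma 1(a), $\langle[g_1]^2\rangle\le CM/R\to0$. Thus $\langle[g][j]\rangle\ge c^2/2$.

Next we estimate $\|g\|_+$. A direct calculation gives

$$
\nabla_0\sum_n\tau_ng_0=(v_1-v_0)\Pi+\tfrac12c^2\eta\,(v_1^2-v_0^2)W
$$

and

$$
\begin{aligned}
\nabla_0\sum_n\tau_ng_1={}&(v_1-v_0)\sum_m\big(b(m)-b(m+1)\big)\tau_{-m}(\psi_0\Pi)\\
&+\tfrac12c^2\eta\,(v_1^2-v_0^2)\sum_m\big(d(m)-d(m+1)\big)\tau_{-m}(\psi_0\xi).
\end{aligned}
$$

Equation (10) and Lemma 1(a) then yield

$$
\|g\|_+^2\le C\left(\nu R+\frac{\nu M}{R}+\frac1R+\frac M{R^3}\right)\le C\nu^{1/4}.
$$

Finally we estimate $\mathcal Ag$. Summation by parts gives

$$
[\mathcal Ag_0]=\Big[\pi_0\sum_kd(k)\sigma_k-I_0W\Big].
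$$

Because $d$ is odd, $[\pi_0\Pi]=[v_1W]=0$ and $[\pi_0\sum_kd(k)\sigma_k]=-[\sigma_0\Pi]$. Hence $[\mathcal Ag_0]=-[\phi\Pi+c^2\eta\,\sigma_0v_1W]$. By Eq. (13), the term $\phi\Pi$ is cancelled by $\mathcal Ag_1$, and

$$
[\mathcal Ag]=\big[\Pi(E_1+E_2+E_3)+(\mathcal A\Pi)\psi_0\xi-c^2\eta\,\sigma_0v_1W\big].
$$

Here $\mathcal A\Pi=\sum_k(d(k+1)-d(k))I_k$. Lemma 1 gives

$$
\begin{aligned}
\|\Pi E_1\|_-^2&\le CM/R&&\text{by (b)},\\
\|\Pi E_2\|_-^2+\|\sigma_0v_1W\|_-^2&\le C\nu^{-1/2}/R&&\text{by (d), with }\Lambda=[1,M],\\
\|\Pi E_3\|_-^2&\le C/(\nu MR)&&\text{by (a)},\\
\|(\mathcal A\Pi)\psi_0\xi\|_-^2&\le CM/(\nu R^3)&&\text{by (a)}.
\end{aligned}
$$

Each bound is at most $C\nu^{1/4}$. Equations (11) and (12) now give

$$
c^2/2\le\big(\gamma\|g\|_++\|\mathcal Ag\|_-\big)\|u\|_+\le C\nu^{1/8}\|u\|_+ . \qquad ∎
$$

Dividing Eqs. (15) and (16) by $\alpha\mathcal R(j)=\alpha\gamma\|u\|_+^2$, we find that both errors in Eq. (8) are at most

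$$
\frac{C\nu^{-3/28}}{\gamma\|u\|_+}\le C\gamma^{-1}\nu^{1/8-3/28}=C\gamma^{-1}\nu^{1/56}.
$$

This proves the theorem.

## IV. Role of pressure

We restore the temperature. By Eq. (1), the limiting convective flux opposes the total flux exactly when

$$
P<-T\Gamma . \tag{18}
$$

The offset $T\Gamma$ has the sign of the thermal expansion $(\partial\alpha/\partial T)_P$.

The harmonic chain, $V=k(r-r_{\rm eq})^2/2$, provides an independent check in a steady state. Take fixed ends, Langevin baths at arbitrary temperatures, and any $\gamma\ge0$. The steady state is invariant under $(x,v)\to(-x,-v)$, so odd moments vanish. Since $V=\text{const}-Px+kx^2/2$ and $\sigma=-kx$, time averages satisfy

$$
\sum_n\overline{v_nh_n}=\frac Pk\sum_n\overline{j_n^L}.
$$

The convective fraction is thus $P/(\alpha k)$. This agrees with Eq. (1), as $\Gamma=0$ and $c^2=k$.

### A. Soft-point chain

The SPC has $V(r)=\frac12(r^2+r^{-2})$ for $r>0$. We examine the limit $f_*$ in the regimes explored in Ref. [4].

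At low temperature and fixed $\alpha$, Laplace's method gives

$$
P=-V'-\frac{V'''}{2V''}T+O(T^2),\qquad \Gamma=-\frac{V'''}{2V''}+O(T),\qquad c^2=V''+O(T),
$$

with derivatives evaluated at $\alpha$. Therefore

$$
f_*=\frac{1-\alpha^4}{3+\alpha^4}+O(T),\qquad\qquad f_*\big|_{\alpha=1}=\frac34T+O(T^2). \tag{19}
$$

This gives the linear law suggested in Ref. [4], together with its coefficient. It also shows that the law is special to the unstressed chain. For $\alpha\ne1$, convection survives as $T\to0$.

At high temperature and fixed $\alpha$, the distribution of $r$ tends to an exponential with rate $z=P/T\to1/\alpha$. By dominated convergence, all moments of $V/T$ tend to zero. When the potential energy can be dropped, $w=\frac12(v^2-T)+Px$, and Eq. (6) becomes

$$
\alpha f_*=\frac{3z\Sigma}{1+2z^2\Sigma},\qquad\Sigma=\langle x^2\rangle . \tag{20}
$$

For the exponential distribution $\Sigma=z^{-2}$. Hence $f_*\to1$, and transport becomes entirely convective.

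To determine the sign, we show that $\Gamma>0$ whenever $V''>0$ and $V'''<0$, as in the SPC. Let $r_-(E)<r_+(E)$ solve $U(r)=E$. The mean $\alpha$ is the average of the midpoint $(r_++r_-)/2$ with weight $(r_+-r_-)e^{-E/T}dE$. Since $U'$ is strictly concave and has zero integral over $[r_-,r_+]$, we have $U'(r_+)+U'(r_-)<0$. Thus

$$
\frac{d}{dE}(r_++r_-)=\frac1{U'(r_+)}+\frac1{U'(r_-)}>0 .
$$

The midpoint increases with $E$, so $\alpha$ increases with $T$, and $\Gamma>0$.

It follows that $f_*>0$ for all $P\ge0$. On the other hand, as $P\to-\infty$ at fixed $T$, the variable $r-|P|$ becomes Gaussian with variance $T$. Then $\eta\to0$, $c^2\to1$ and $f_*\to-1$. The sign therefore changes at a strictly negative pressure. This is the ordering observed in Ref. [4], where the pressure vanishes at $\alpha\approx1.29$ and the convective flux at $\alpha\approx1.77$.

At $P=0$ the result has a closed form. The integral $\int_0^\infty r^ke^{-V/T}dr$ equals the Bessel function $K_{(k+1)/2}(1/T)$. Hence $c_P=1$, $\alpha=K_1(1/T)/K_{1/2}(1/T)$, and

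$$
f_*\big|_{P=0}=T\frac{d\ln\alpha}{dT}=\frac12-\frac1T\left[1-\frac{K_0(1/T)}{K_1(1/T)}\right]. \tag{21}
$$

At $T=1$, tabulated values give $\alpha\approx1.31$ and $f_*\approx0.20$.

We do not expect precise agreement with the data of Ref. [4]. Those were obtained without bulk noise, in short chains, and mostly at large temperature differences. Similar repulsive chains reach the hydrodynamic regime only at much larger sizes [17].

### B. Hard-point chain

In the HPC, $V=0$ for $0<r<1$ and $V=\infty$ otherwise. The theorem does not cover this potential, but the change of sign can be located exactly in the deterministic chain.

Consider $N$ particles of arbitrary masses $m_n$ between fixed ends at distance $L=(N+1)\alpha$. The baths redraw the two end velocities from Maxwellians, at times independent of the configuration. The duality found in Ref. [4] can be written as

$$
r_n\to1-r_n,\qquad v_n\to-v_n .
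$$

This map preserves the free motion, and it commutes with the linear collision rule and with the baths. It sends a steady state at $\alpha$ to one at $1-\alpha$, with the same energy transfers.

However, it reverses the sign of $\sum_nv_nh_n=\sum_nm_nv_n^3/2$. By Eq. (4), the convective flux averaged over time and over the threshold obeys

$$
\alpha\,\overline{j^V}(\alpha)=-(1-\alpha)\,\overline{j^V}(1-\alpha). \tag{22}
$$

This holds for dual steady states at every $N$ and for any pair of bath temperatures. If the steady state at $\alpha=1/2$ is unique, its convective flux vanishes. This is precisely the point of zero pressure.

Equation (4) also identifies the conductive flux. Collisions at contact have $r_n=0$ and do not contribute. Those at maximal extension have $r_n=1$, so their flux, averaged over the bonds and divided by $\alpha$, equals $\overline{j^D}$. This factor $1/\alpha$ explains why the two kinds of collision do not reproduce the two components of the flux in Ref. [4].

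Evaluating Eq. (1) for the square well gives Eq. (20), with $\Sigma=z^{-2}-[2\sinh(z/2)]^{-2}$. The expression for $\alpha f_*$ is odd in $P$, in agreement with the exact identity (22).

## V. Concluding remarks

We have proved that, in anharmonic chains with momentum exchange, the division of the Green–Kubo heat flux into convection and conduction is asymptotically fixed by the equation of state. The proof does not need the true exponent of the anomalous conductivity. The same formula therefore holds for symmetric and asymmetric potentials, which are expected to belong to different universality classes [3,9].

The formula supplies the relation with pressure sought in Ref. [4]. Convection reverses at $P=-T\Gamma$. Positive thermal expansion moves this point to negative pressure in the SPC, while duality fixes it at zero in the HPC.

The theorem concerns linear response and requires some noise. We conjecture that Eq. (1), evaluated at the local temperature, also holds in the bulk of long nonintegrable deterministic chains between heat baths, but we have not proved this. The exponent $1/56$ reflects our estimates and is unlikely to be optimal. Determining the true rate of convergence would allow a quantitative comparison with simulations of finite chains.
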